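\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\isol}{isol}
\DeclareMathOperator{\RLmin}{RLmin}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{$q$-Grammatical Calculus by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen's grammatical calculus rests on the multiplicativity of the exponential
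generating function attached to a grammar. Han, Ji and Xiong recently found a
$q$-analogue, in which the variables do not commute and may be reordered after
each differentiation. Their central theorem gives multiplicativity after a
master-linear evaluation. In this paper, we give a short proof of that theorem
in full generality. We show that the evaluated generating function of an
expression is obtained by substituting power series for its variables, which
makes multiplicativity automatic. The proof needs neither the $q$-Leibniz
formula nor a comparison of different orders. It also gives short derivations
of the $q$-Hoffman formula and of the $q$-grammars for the $q$-inv-Eulerian,
$q$-Roselle and $q$-Andr\'e polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In 1993, Chen \cite{Chen93} attached a derivation $D$ to a set of substitution
rules and used the series $\sum_n D^n(f)u^n/n!$ to prove combinatorial
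identities. The method works because this series is multiplicative in $f$.
Dumont \cite{Dumont} applied it to many families of permutations and trees, and
later developments are surveyed in \cite{Chen26}. Building on the
$q$-derivative polynomials of Foata and Han \cite{FH}, Han, Ji and Xiong
\cite{HJX} introduced \emph{$q$-derivative grammars}. The central result of
their calculus is a product theorem \cite[Theorem 4.14]{HJX}, restated below as
Theorem~\ref{thm:product}.

Our aim is to simplify the proof of this theorem. The obstacle is that the
operator $D$ of a $q$-grammar reorders the letters of each word it produces, so
that in general it obeys no product rule. The proof in \cite{HJX}, the only one
known to us, therefore has two stages. It first treats grammars without
reordering, by means of a non-commutative $q$-Leibniz formula. It then shows by
a further induction that reordering does not affect the evaluated series.

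We avoid both stages. We read the rule of the grammar as a recursion for power
series $X_s(u)$ and substitute $X_s(q^iu)$ for the variable $s_i$. This
substitution turns $D$ into the usual $q$-derivative, whatever the order. By
the $q$-Taylor formula it coincides with the evaluated generating function, and
a substitution is multiplicative.

The idea has two sources. For ordinary grammars, the generating functions of
the letters solve the associated differential system. This is the principle of
Lie series \cite{Grobner}; in the language of grammars it is due to Dumont
\cite{Dumont} and Randrianirina, see \cite[Proposition 1.1]{AR}. In the
$q$-setting, the particular substitution $x_i=\tan_q(q^iu)$ comes from Foata
and Han \cite{FH}, and it motivates the definitions in \cite[Section 2]{HJX}.
What we add is that every grammar covered by the product theorem admits such a
substitution, with prescribed initial values, and that this alone proves the
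theorem. Appendix~\ref{app} compares the argument with earlier work.

Section~\ref{sec:q} lists four elementary identities, and
Section~\ref{sec:def} recalls the definitions. The proof is in
Section~\ref{sec:calc}, followed by the $q$-Hoffman formula as an illustration.
Section~\ref{sec:perm}, on which the proof does not depend, contains
applications to permutations.

\section{\texorpdfstring{The $q$-derivative}{The q-derivative}}\label{sec:q}

Fix a commutative ring $\K$ with unity, an indeterminate $q$, and a commutative
$\K[q]$-algebra $\V$. Put $(q;q)_n=(1-q)\cdots(1-q^n)$. So that series with
these denominators make sense, the elements $1-q^n$ with $n\ge1$ are taken to
be invertible in $\V$; see also Remark~\ref{rem:general}.
For $A\in\V[[u]]$, set
\[
D_qA(u)=\frac{A(u)-A(qu)}{u}.
\]
We use the following standard identities, where $A$ is invertible in
\eqref{eq:inverse}:
\begin{align}
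D_q\bigl(A(q^iu)\bigr)&=q^i\,(D_qA)(q^iu),\label{eq:scale}\\
D_q\bigl(A(u)^{-1}\bigr)&=-A(u)^{-1}\,(D_qA)(u)\,A(qu)^{-1},\label{eq:inverse}\\
D_q(A_1\cdots A_m)&=\sum_{j=1}^m\Bigl(\prod_{k<j}A_k(u)\Bigr)(D_qA_j)(u)
   \Bigl(\prod_{k>j}A_k(qu)\Bigr),\label{eq:tele}\\
A(u)&=\sum_{n\ge0}(D_q^nA)(0)\,\frac{u^n}{(q;q)_n}.\label{eq:taylor}
\end{align}
The first two are immediate from the definition, and the sum in
\eqref{eq:tele} telescopes. The $q$-Taylor formula \eqref{eq:taylor} holds
because $D_qu^n=(1-q^n)u^{n-1}$.

\section{\texorpdfstring{$q$-derivative grammars}{q-derivative grammars}}
\label{sec:def}

The notions in this section are those of \cite[Sections 3 and 4]{HJX}. Let $S$
be a set of any cardinality, whose elements are called \emph{master variables}.
Let $\E$ be the group algebra over $\K[q]$ of the free group on the
\emph{variables} $s_i$, where $s\in S$ and $i\ge0$. A \emph{letter} is a
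variable or its inverse. Write $\up$ for the algebra endomorphism of $\E$ with
$\up s_i=s_{i+1}$.

\begin{Definition}
A \emph{$q$-grammar} $G=(S,R,\rho)$ consists of $S$, a rule $R$ and an order
$\rho$. The \emph{rule} gives an element $R(s_i)\in\E$ for each variable, and
is extended to all letters by
\begin{equation}\label{eq:Rinv}
R(s_i^{-1})=-s_i^{-1}R(s_i)\,s_{i+1}^{-1}.
\end{equation}
The \emph{order} is a linear map $\E\to\E$ sending each reduced word to some
rearrangement of its letters. The \emph{$q$-derivative} of $G$ is the linear
map $D\colon\E\to\E$ given on reduced words by
\begin{equation}\label{eq:D}
D(w_1\cdots w_m)=\sum_{j=1}^m
\rho\bigl(w_1\cdots w_{j-1}\,R(w_j)\,\up(w_{j+1}\cdots w_m)\bigr).
\end{equation}
\end{Definition}

\begin{Definition}
An \emph{evaluation} is a $\K[q]$-algebra morphism $\phi\colon\E\to\V$, that
is, a choice of a unit $\phi(s_i)$ for each variable. It is
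\emph{master-linear} if $\phi(s_i)=\phi(s_0)$ for all $s$ and $i$. The
\emph{evaluated generating function} of $f\in\E$ is
\[
\gen_q(f;u)=\sum_{n\ge0}\phi\bigl(D^n(f)\bigr)\frac{u^n}{(q;q)_n}.
\]
In \cite{HJX} this series is also written $\phi(\Gen_q^{(G)}(f;u))$.
\end{Definition}

\section{\texorpdfstring{$q$-grammatical calculus}{q-grammatical calculus}}
\label{sec:calc}

\subsection{The product theorem}

The result to be proved is the following.

\begin{Theorem}[{\cite[Theorem 4.14]{HJX}}]\label{thm:product}
Suppose that the rule of a $q$-grammar $G=(S,R,\rho)$ satisfies
\begin{equation}\label{eq:rule}
R(s_{i+1})=q\,\up R(s_i)\qquad(s\in S,\ i\ge0),
\end{equation}
and that $\phi$ is a master-linear evaluation. Then, for all $f,g\in\E$,
\[
\gen_q(fg;u)=\gen_q(f;u)\,\gen_q(g;u).
\]
\end{Theorem}

Let $(X_s)_{s\in S}$ be a family in $\V[[u]]$ with $X_s(0)=\phi(s_0)$. These
series are invertible, because their constant terms are. So there is a
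$\K[q]$-algebra morphism
\[
\Psi\colon\E\to\V[[u]],\qquad \Psi(s_i)=X_s(q^iu),
\]
which we call the \emph{substitution} of the family. For all $f\in\E$,
\begin{equation}\label{eq:Psi}
\Psi(\up f)(u)=\Psi(f)(qu),\qquad
\Psi(f)(0)=\phi(f),\qquad
\Psi(\rho f)=\Psi(f).
\end{equation}
In each of the first two identities, both sides are morphisms that agree on the
variables; for the second, this is master-linearity. The third holds because
$\V[[u]]$ is commutative.

Since $\Psi(fg)=\Psi(f)\Psi(g)$, Theorem~\ref{thm:product} is contained in the
next statement.

\begin{Theorem}\label{thm:subst}
Under the hypotheses of Theorem~\ref{thm:product}, exactly one family
$(X_s)_{s\in S}$ satisfies
\begin{equation}\label{eq:system}
X_s(0)=\phi(s_0),\qquad D_qX_s=\Psi\bigl(R(s_0)\bigr)\qquad(s\in S),
\end{equation}
where $\Psi$ is its substitution. For this family,
$\gen_q(f;u)=\Psi(f)$ for all $f\in\E$.
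\end{Theorem}

\begin{proof}
Taking the coefficient of $u^n$ in \eqref{eq:system} gives
\[
(1-q^{n+1})\,[u^{n+1}]X_s=[u^n]\,\Psi\bigl(R(s_0)\bigr).
\]
The right side involves only the coefficients of degree at most $n$ of the
family, since sums, products, inverses and $u\mapsto qu$ are all compatible
with reduction modulo $u^{n+1}$. Thus \eqref{eq:system} is a recursion for the
coefficients, and it has exactly one solution.

By \eqref{eq:scale}, \eqref{eq:system}, \eqref{eq:Psi} and \eqref{eq:rule},
\[
D_q\Psi(s_i)=q^i(D_qX_s)(q^iu)=\Psi\bigl(q^i\,\up^iR(s_0)\bigr)
=\Psi\bigl(R(s_i)\bigr).
\]
Comparing \eqref{eq:inverse} with \eqref{eq:Rinv}, we also get
$D_q\Psi(s_i^{-1})=\Psi(R(s_i^{-1}))$. Hence, for a reduced word
$w=w_1\cdots w_m$, formulas \eqref{eq:tele}, \eqref{eq:Psi} and \eqref{eq:D}
give
\[
D_q\Psi(w)=\sum_{j=1}^m
\Psi\bigl(w_1\cdots w_{j-1}\,R(w_j)\,\up(w_{j+1}\cdots w_m)\bigr)
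=\Psi\bigl(D(w)\bigr).
\]
By linearity, $D_q\circ\Psi=\Psi\circ D$ on $\E$. Therefore
\[
\phi\bigl(D^n(f)\bigr)=\Psi\bigl(D^n(f)\bigr)(0)=\bigl(D_q^n\Psi(f)\bigr)(0),
\]
and \eqref{eq:taylor} yields $\gen_q(f;u)=\Psi(f)$. This proves both theorems.
\end{proof}

\begin{Remark}\label{rem:general}
The two invertibility conventions only serve to make the statement meaningful.
If no inverse letter occurs in $f$, in $g$ or in any $R(s_i)$, the same proof
runs in the free algebra on the variables, and $\phi(s_0)$ need not be a unit.
Also, the coefficient form of Theorem~\ref{thm:product},
\[
\phi\bigl(D^n(fg)\bigr)=\sum_{k=0}^n\qbin nk
\phi\bigl(D^k(f)\bigr)\phi\bigl(D^{n-k}(g)\bigr),
\qquad \qbin nk=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
\]
holds in every commutative $\K[q]$-algebra. Indeed, every master-linear
evaluation factors through the map $s_i\mapsto s$ to
$\K[q][s^{\pm1}:s\in S]$. This ring embeds in its localization at the
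non-zero-divisors $1-q^n$, where the theorem applies.
\end{Remark}

\subsection{\texorpdfstring{A derivation of the $q$-Hoffman formula}
{A derivation of the q-Hoffman formula}}

By Theorem~\ref{thm:subst}, a proposed formula for the series $\gen_q(s_0;u)$
is proved by checking \eqref{eq:system}. In the rest of the paper, $\V$ is the
field of rational functions over $\mathbb{Q}$ in $q$, a parameter $\beta$ and
the master variables. We take $\phi(s_i)=s$, and the order is arbitrary. All
the rules below satisfy \eqref{eq:rule}. Put
\[
\cos_q(u)=\sum_{n\ge0}\frac{(-1)^nu^{2n}}{(q;q)_{2n}},\qquad
\sin_q(u)=\sum_{n\ge0}\frac{(-1)^nu^{2n+1}}{(q;q)_{2n+1}}.
\]

\begin{Corollary}[{\cite{FH}, in the form of \cite[Subsection 4.3]{HJX}}]
For the rule $x_j\to q^j(1+x_jx_{j+1})$, $y_j\to q^jx_jy_{j+1}$, we have
\[
\gen_q(x_0;u)=\frac{\sin_q(u)+x\cos_q(u)}{\cos_q(u)-x\sin_q(u)},\qquad
\gen_q(y_0;u)=\frac{y}{\cos_q(u)-x\sin_q(u)}.
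\]
\end{Corollary}

\begin{proof}
Write the two fractions as $X=N/C$ and $Y=y/C$. Their constant terms are $x$
and $y$. Since $D_qC=-N$ and $D_qN=C$, formulas \eqref{eq:inverse} and
\eqref{eq:tele} give $D_qY=X(u)Y(qu)$ and
$D_qX=D_q(C^{-1}N)=X(u)X(qu)+1$. This is \eqref{eq:system}.
\end{proof}

\section{\texorpdfstring{$q$-Grammars for permutations}
{q-Grammars for permutations}}\label{sec:perm}

The two theorems of this section are proved in \cite{HJX} by grammatical
labelings and insertion algorithms. With Theorem~\ref{thm:subst}, it is enough
to cut a permutation at its least letter. This classical decomposition is well
known to produce $q$-difference equations; compare \cite{Gessel,HNT}.

The \emph{series} of a sequence $(a_n)_{n\ge0}$ is
$a(u)=\sum_n a_nu^n/(q;q)_n$. Comparing coefficients shows that
\begin{equation}\label{eq:conv}
D_qc(u)=a(qu)\,b(u)\iff
c_{n+1}=\sum_{k=0}^nq^k\qbin nk a_kb_{n-k}\quad(n\ge0).
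\end{equation}
Let $\inv$ denote the number of inversions. If a permutation is written as
$\sigma=\tau\,1\,\tau'$, with $\tau$ of length $k$, then
\begin{equation}\label{eq:inv}
\inv\sigma=k+\inv\tau+\inv\tau'+\#\{(a,b):a\in\tau,\ b\in\tau',\ a>b\}.
\end{equation}
Over all ways of giving $k$ out of $n$ letters to $\tau$ and the others to
$\tau'$, the last term has generating polynomial $\qbin nk$. This is the
enumeration of binary words by inversions \cite[Proposition 1.7.1]{EC1}.

\subsection{\texorpdfstring{$q$-inv-Eulerian and cycle $q$-Roselle polynomials}
{q-inv-Eulerian and cycle q-Roselle polynomials}}

For $\sigma\in\mathfrak S_n$ with $n\ge1$, let $\asc\sigma$ and $\des\sigma$
count the ascents and descents of the padded word $0\,\sigma\,0$. Cut $\sigma$
into blocks after each right-to-left minimum. Let $\RLmin\sigma$ be the number
of blocks, and $\isol\sigma$ the number of blocks of length one. Put $F_0=1$
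and, for $n\ge1$,
\begin{align*}
A_n&=\sum_{\sigma\in\mathfrak S_n}q^{\inv\sigma}x^{\asc\sigma}y^{\des\sigma},\\
F_n&=\sum_{\sigma\in\mathfrak S_n}q^{\inv\sigma}x^{\asc\sigma-\isol\sigma}
y^{\des\sigma-1}z^{\isol\sigma}\beta^{\RLmin\sigma}.
\end{align*}

\begin{Theorem}[{\cite[Theorems 5.4 and 5.8]{HJX}}]
Let the rule send each of $x_j,y_j,z_j$ to $q^jy_jx_{j+1}$, and send $e_j$ to
$\beta q^je_jz_{j+1}$. Then $\phi(D^n(x_0))=A_n$ and $\phi(D^n(e_0))=eF_n$ for
$n\ge1$.
\end{Theorem}

\begin{proof}
Let $X$, $Y$, $Z$ be the series of $(A_n)$ with $A_0$ taken to be $x$, $y$,
$z$, respectively, and let $F$ be the series of $(F_n)$. In
$\sigma=\tau\,1\,\tau'$, the letter $1$ acts as a padding zero for both $\tau$
and $\tau'$. An empty $\tau$ leaves one ascent, and an empty $\tau'$ leaves one
descent. So \eqref{eq:conv} and \eqref{eq:inv} give
\[
D_qX=D_qY=D_qZ=X(qu)\,Y(u).
\]
The first block of $\sigma$ is $\tau1$, and the other blocks are those of
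$\tau'$. Apart from powers of $q$, the weight of $\sigma$ in $F$ is that of
$\tau'$, multiplied by $\beta z$ if $\tau$ is empty and by
$\beta x^{\asc\tau}y^{\des\tau}$ otherwise. Hence
$D_qF=\beta Z(qu)F(u)$, and $(X,Y,Z,eF)$ is the solution of
\eqref{eq:system}.
\end{proof}

The same equations give the closed forms. Since $X-Y=x-y$, formula
\eqref{eq:inverse} yields the linear equation $D_q(1/X)=(x-y)/X-1$. The
equation for $F$ reads $F(u)=F(qu)/(1-\beta uZ(qu))$. Solving the first and
iterating the second, we obtain
\[
X(u)=\frac{x-y}{1-x^{-1}y\,e_q((x-y)u)},\qquad
F(u)=\prod_{k\ge0}\frac{1}{1-\beta q^ku\,Z(q^{k+1}u)}.
\]
Here $e_q(u)=\sum_nu^n/(q;q)_n$ and $Z=X-x+z$, and the product converges as a
power series in $q$ and $u$. These are Theorems 5.1 and 5.2 of \cite{HJX}; the
first goes back to Stanley \cite{Stanley76}.

\subsection{\texorpdfstring{$q$-Andr\'e polynomials}{q-Andre polynomials}}

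A word of length at most one is an Andr\'e word of both kinds. A longer word of
distinct integers, $\sigma=\tau\,\min(\sigma)\,\tau'$, is an \emph{Andr\'e I}
(resp.\ \emph{Andr\'e II}) word if $\tau$ and $\tau'$ are such words and the
largest (resp.\ smallest) letter of $\tau\tau'$ belongs to $\tau'$. Give the
empty word the weight $\omega=y$ and a single letter the weight $\omega=x$, and
put $\omega(\sigma)=\omega(\tau)\omega(\tau')$ for longer words. Thus $x$ marks
the leaves, and $y$ the vertices with one child, in the increasing binary tree
of a nonempty $\sigma$.

Set $\varepsilon=0$ for kind I and $\varepsilon=1$ for kind II. Let
$E_n=\sum_\sigma q^{\inv\sigma}\omega(\sigma)$, summed over the Andr\'e
permutations of that kind in $\mathfrak S_n$. In particular, $E_0=y$ and
$E_1=x$.

\begin{Theorem}[{\cite[Theorems 6.5 and 6.12]{HJX}}]
For the rule $x_j\to q^jx_jy_{j+1}$,
$y_j\to q^{j+\varepsilon}x_{j+\varepsilon}$, we have
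$\phi(D^n(x_0))=E_{n+1}$ for $n\ge0$.
\end{Theorem}

\begin{proof}
Let $\sigma=\tau\,1\,\tau'$ be an Andr\'e permutation of length $n+2$, with
$\tau$ of length $k$. One letter is forced into $\tau'$, namely $n+2$ for kind
I and $2$ for kind II. It forms $\varepsilon k$ inversions with $\tau$. The
remaining $n$ letters are distributed freely, so \eqref{eq:inv} gives
\[
E_{n+2}=\sum_{k=0}^nq^k\qbin nk\,q^{\varepsilon k}E_k\,E_{n-k+1}.
\]
Let $X$ and $Y$ be the series of $(E_{n+1})$ and $(q^{\varepsilon n}E_n)$.
Then $D_qX=Y(qu)X(u)$ by \eqref{eq:conv}, and
$D_qY=q^\varepsilon X(q^\varepsilon u)$ by definition. Since $X(0)=x$ and
$Y(0)=y$, this is \eqref{eq:system}.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Comparison with earlier work}\label{app}

The proof of Theorem~\ref{thm:product} in \cite{HJX} begins with the case
$\rho=\mathrm{id}$. It establishes a twisted product rule in $\E$
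(Proposition 4.2 there), a commutation formula for $D^n$ and $\up^m$
(Proposition 4.6), and then the $q$-Leibniz formula, by induction with the
$q$-Pascal recurrence (Proposition 4.7). That formula is summed and evaluated
(Propositions 4.11 and 4.13). Another induction, on generating functions that
mix the derivatives of two grammars, passes to a general order
(Proposition 4.15). The proof of Theorem~\ref{thm:subst} uses none of these
statements. It computes only first derivatives and involves no $q$-binomial
coefficients, and the order enters only through $\Psi\circ\rho=\Psi$.

For $\rho=\mathrm{id}$, the operator $D$ is a $q$-skew derivation. Taylor maps
of such derivations into skew power series rings are known to be ring
morphisms; see Haynal \cite[Section 2]{Haynal} and Hardouin
\cite[Section 2.3]{Hardouin}. These results express the $q$-Leibniz formula,
and they do not cover other orders. For example, take the rule
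$x_j\to q^j(1+x_jx_{j+1})$, and let $\rho$ sort letters by decreasing index.
Then $D(x_0)\,\up x_1+x_0D(x_1)$ contains the unsorted word $x_1x_0x_2$, so it
differs from $D(x_0x_1)$.

Our method concerns evaluated derivatives only. The labelings in \cite{HJX}
also describe the individual words of $D^n(f)$, and they treat a grammar for
the major index that does not satisfy \eqref{eq:rule}. Those results lie
outside the product theorem and are not reproved here.

\end{document}
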